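# A one-page proof of the representation theorem for EMV-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvurečenskij and Zahiri proved that every EMV-algebra either is an MV-algebra or embeds into an MV-algebra as a maximal ideal. We prove this directly from the definitions. After formal complements are adjoined, every finite set of elements lies in a copy of $[0,a]\times\{0,1\}$ for some idempotent $a$. This product is an MV-algebra, so no axiom has to be checked. The proof uses no prime ideals, quotients, subdirect products, lattice-ordered groups or choice principles.

## 1. The theorem

An *MV-algebra* [3] is a commutative monoid $(A;\oplus,0)$ with a unary operation $'$ such that, with $1:=0'$,

$$x''=x,\qquad x\oplus 1=1,$$

$$(x'\oplus y)'\oplus y=(y'\oplus x)'\oplus x. \tag{L}$$

Taking $y=1$ in (L) gives $x'\oplus x=1$. As usual, we put

$$x\ominus y=(x'\oplus y)',\qquad x\odot y=(x'\oplus y')'.$$

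The lattice order of $A$ is given by $x\preceq y\iff x'\oplus y=1$. An *ideal* is a nonempty down-set closed under $\oplus$. We write $\mathbf 2=\{0,1\}$ for the two-element MV-algebra.

An *EMV-algebra* [6, 7] is a distributive lattice $M$ with least element $0$ and an order-preserving operation $\oplus$, such that $(M;\oplus,0)$ is a commutative monoid and the following hold.

* Every element lies below an *idempotent*, that is, an element $a$ with $a\oplus a=a$.
* For every idempotent $a$, the element
$$\lambda_a(x)=\min\{z\in[0,a] : x\oplus z=a\}$$
exists for all $x\le a$, and $M_a=([0,a];\oplus,\lambda_a,0)$ is an MV-algebra.

The element $1$ of $M_a$ is $\lambda_a(0)=a$. Since $M$ is a lattice, every finite subset of $M$ lies below an idempotent. The definition in [6] imposes the analogue of the second condition on all intervals between idempotents, which we shall not need. An *EMV-homomorphism* is a map $f$ that preserves $\vee,\wedge,\oplus,0$ and satisfies $f(\lambda_a(x))=\lambda_{f(a)}(f(x))$.

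**Theorem 1.** *Every EMV-algebra $M$ is a maximal ideal of an MV-algebra $N$. The inclusion $M\to N$ is an EMV-homomorphism, and every element of $N$ either belongs to $M$ or is the complement of an element of $M$.*

This is the Basic Representation Theorem [6, Theorem 5.21], including the supplement on complements stated in [7, §2]. The alternative "or $M$ is itself an MV-algebra" is not needed, because the construction works whether or not $M$ has a top element.

## 2. Earlier proofs, and what is new

I know of three earlier routes to the theorem.

**(a) The original proof.** Dvurečenskij and Zahiri [6] generalize a theorem of Conrad and Darnel on generalized Boolean algebras [4, Theorem 2.2]. They construct quotients by ideals (Theorem 3.16) and separate elements by prime ideals using Zorn's lemma (Theorem 5.12). They show that linearly ordered EMV-algebras have a top element, using maximal ideals and [4] (Theorems 3.24 and 3.25). This embeds $M$ in a product of MV-chains (Theorem 5.20). Finally, with the operations of their Lemma 5.1, they show that $M\cup M'$ is a subalgebra of that product.

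**(b) Weak EMV-algebras.** The same authors extend the theorem to wEMV-algebras [7, Theorem 3.19]. This proof also passes through prime quotients. In addition, it represents the unbounded quotients as positive cones of ordered groups.

**(c) MV-closures.** Abad, Castaño and Díaz Varela [1] had already shown that every Wajsberg hoop is a maximal filter of an MV-algebra, defined by explicit formulas on two copies of the hoop. I rely on the accounts of their work in [8, §3] and [9, §4], and have not seen their proof. To obtain Theorem 1 this way, one must construct a global difference on $M$, check that the order dual of $M$ is a Wajsberg hoop, and then prove the MV-closure theorem, which contains the main difficulty.

**What is new.** The theorem is not new, and neither is the algebra $N$. Formulas (3) and (4) below are the order duals of those in [1], and the conclusion of Step 1 is in [6, Lemma 5.1]. We prove all that we use of them.

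The contribution is Step 2, which to my knowledge is new: *$N$ is an MV-algebra because it is a directed union of copies of $M_a\times\mathbf 2$.* Its two displayed equalities replace all the structure theory in (a) and (b), and the appeal to the MV-closure theorem in (c). Section 5 shows that the same argument also proves that more general theorem.

The model for Step 2 is a familiar fact about rings. If $R$ already has an identity, then its Dorroh unitization [5] is isomorphic to $R\times\mathbb Z$. A related gluing of products along principal filters is used by Mancini [10] to describe free Gödel algebras over Gödel hoops.

## 3. Proof of Theorem 1

When an idempotent $a$ is fixed, we write $x^*$ for $\lambda_a(x)$.

### Step 1. The values $x\ominus y$ and $x\odot y$ in $M_a$ do not depend on the idempotent $a\ge x,y$.

For $x,y\le a$ we have

$$x\le y\iff x^*\oplus y=a. \tag{1}$$

Indeed, if $x\le y$, then $a=x^*\oplus x\le x^*\oplus y\le a$. If $x^*\oplus y=a$, then $x=\lambda_a(x^*)\le y$ by the definition of $\lambda_a$.

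By (1), for $z\le a$, both $x\ominus y\le z$ and $x\le y\oplus z$ say that $x^*\oplus y\oplus z=a$. They hold for $z=x$. Hence

$$x\ominus y=\min\{z\in[0,x] : x\le y\oplus z\}, \tag{2}$$

and the right-hand side does not mention $a$.

The claim for $\odot$ now follows from an identity valid in every MV-algebra:

$$x\odot y=x\ominus\big((x\oplus y)\ominus y\big). \tag{3}$$

To prove it, put $s=x^*\oplus y^*$ and $w=(x\oplus y)\ominus y$. Note that $(x\oplus s)^*=0$. Applying (L) twice gives

$$w=\big((x\oplus y)^*\oplus y\big)^*=(s^*\oplus x^*)^*,\qquad w\oplus x^*=(x\oplus s)^*\oplus s=s.$$

Thus $x\ominus w=s^*=x\odot y$.

### Step 2. The MV-algebra $N$.

Let $M'=\{x':x\in M\}$ be a disjoint copy of $M$. Put $N=M\cup M'$ and $(x')'=x$. Extend $\oplus$ from $M$ to $N$ by

$$x'\oplus y=y\oplus x'=(x\ominus y)',\qquad x'\oplus y'=(x\odot y)'\qquad(x,y\in M). \tag{4}$$

This is well defined by Step 1. For each idempotent $a$, the set $N_a=[0,a]\cup[0,a]'$ is closed under $\oplus$ and $'$. Consider the bijection

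$$h_a:N_a\to M_a\times\mathbf 2,\qquad h_a(x)=(x,0),\quad h_a(x')=(x^*,1).$$

By its definition, it preserves $0$, complements, and sums of two elements of $[0,a]$. It also preserves the remaining sums:

$$h_a(x'\oplus y)=\big((x\ominus y)^*,1\big)=(x^*\oplus y,\,1)=h_a(x')\oplus h_a(y),$$

$$h_a(x'\oplus y')=\big((x\odot y)^*,1\big)=(x^*\oplus y^*,\,1)=h_a(x')\oplus h_a(y').$$

So $N_a\cong M_a\times\mathbf 2$ is an MV-algebra. Any three elements of $N$ lie in a common $N_a$, and the MV-axioms are equations in at most three variables. Therefore $N$ is an MV-algebra, with $1=0'$.

### Step 3. $M$ is a maximal ideal of $N$.

Let $x,y\in M$. By (4) and (2),

$$x\preceq y\text{ in }N\iff x\ominus y=0\iff x\le y.$$

Also, $x'\preceq y$ is impossible, because $x\oplus y\in M$ and $1\notin M$. So $M$, with its own order, is a proper down-set of $N$, and it is closed under $\oplus$. A strictly larger ideal contains some $x'$ with $x\in M$, and so contains $x'\oplus x=1$. Hence $M$ is a maximal ideal.

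The meet and the join of $x,y$ in $N$ lie below $x\oplus y$. They therefore belong to $M$, and are the meet and the join there. Finally, $\lambda_a$ is defined in terms of $[0,a]$, its order and $\oplus$, all of which are the same in $M$ and in $N$. So the inclusion is an EMV-homomorphism. ∎

The proof of Theorem 1 is complete. The remaining two sections are supplements.

## 4. Uniqueness

As usual, we regard an MV-algebra as an EMV-algebra with a top element.

**Corollary 2.** *Every EMV-homomorphism $f$ from $M$ to an MV-algebra $A$ extends uniquely to an MV-homomorphism $\bar f:N\to A$. If $f$ is injective, $f(M)$ is a proper ideal, and $A=f(M)\cup f(M)'$, then $\bar f$ is an isomorphism.*

*Proof.* We are forced to put $\bar f(x')=f(x)'$. For each idempotent $a$, the map $f$ restricts to an MV-homomorphism $M_a\to A_{f(a)}$. By Step 1 applied to $A$, the operations $\ominus$ and $\odot$ of $A_{f(a)}$ are restrictions of those of $A=A_1$. So $f$ preserves $\ominus$ and $\odot$. The equations (4) hold in $A$, and hence $\bar f$ is a homomorphism.

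Under the further hypotheses, $f(M)$ and $f(M)'$ are disjoint, since a proper ideal cannot contain both an element and its complement. So $\bar f$ is bijective. ∎

## 5. The same argument without idempotents

In additive notation, with the order reversed, a *Wajsberg hoop* is a commutative monoid $(W;\oplus,0)$ with a binary operation $\ominus$ satisfying

* (H1) $x\ominus x=0$;
* (H2) $(x\ominus y)\oplus y=(y\ominus x)\oplus x$;
* (H3) $x\ominus(y\oplus z)=(x\ominus y)\ominus z$;
* (H4) $x\ominus(x\ominus y)=y\ominus(y\ominus x)$.

We use two elementary facts about hoops (see [2] or [9, §4.1]). First, $x\ominus 0=x$. Second, the relation $x\le y$ defined by $x\ominus y=0$ is a partial order, and it holds exactly when $y=x\oplus z$ for some $z$. It follows that finite sets have upper bounds and, by (H3), that $x\ominus y\le x$.

**Theorem 3** (Abad, Castaño and Díaz Varela [1]). *Let $W$ be a Wajsberg hoop, and define $\odot$ on $W$ by (3). Then (4) makes $N=W\cup W'$ an MV-algebra. The set $W$ is a maximal ideal of $N$, and its operations $\oplus,\ominus$ and its order are the restrictions of those of $N$.*

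*Proof.* Fix any $a\in W$. We first make $[0,a]$ an MV-algebra, as is done for wEMV-algebras in [7, §3]. Put $x^*=a\ominus x\in[0,a]$ for all $x\in W$. By (H4), $x^{**}=x$ whenever $x\le a$. On $[0,a]$ define $x\boxplus y=(x\oplus y)^{**}$. This operation is commutative with neutral element $0$, and by (H3),

$$(x\boxplus y)^*=(x\oplus y)^*=x^*\ominus y.$$

This gives the remaining axioms.

* The expression $((x\boxplus y)\boxplus z)^*=(x\oplus y\oplus z)^*$ is symmetric in $x,y,z$, so $\boxplus$ is associative.
* We have $(x\boxplus a)^*=x^*\ominus a=0$, so $a=0^*$ is absorbing.
* We have $(x^*\boxplus y)^*=x\ominus y$, so (L) follows from (H2).

Thus $W_a=([0,a];\boxplus,{}^*,0)$ is an MV-algebra whose difference is the given $\ominus$.

If $x\oplus y\le a$, then $x\boxplus y=x\oplus y$. In that case (3) shows that the product of $x$ and $y$ in $W_a$ is $x\odot y$. Define the bijection $h_a:N_a\to W_a\times\mathbf 2$ as in Step 2. By the computation there, it preserves $0$ and complements, and it preserves the sums $x\oplus y$, $x'\oplus y$ and $x'\oplus y'$ whenever $x\oplus y\le a$.

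Now evaluate both sides of an MV-axiom at given elements of $N$. All values of subterms lie in $F\cup F'$ for some finite $F\subseteq W$. Choose $a$ above every $x\oplus y$ with $x,y\in F$. Then $h_a$ preserves each step of the evaluation. The axiom holds in $W_a\times\mathbf 2$ and $h_a$ is injective, so the two sides are equal.

Hence $N$ is an MV-algebra. By (4), its difference extends that of $W$. The statements about the order and maximality follow as in Step 3. ∎

The axioms of a wEMV-algebra [7, Definition 3.1] immediately give (H1)–(H4), with the same order. So Theorem 3 also yields the representation theorem of route (b).
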